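\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbf R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A barrier proof of the Lorentzian splitting theorems]
{A short barrier proof of the Lorentzian splitting theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC Classification Primary: 53C50 Secondary: 53C24 83C75 35B50.}

\begin{abstract}
We prove the splitting theorems of Eschenburg, Galloway and Newman by one short argument, which treats globally hyperbolic and timelike geodesically complete spacetimes together. The main observation is that a single positive-definite tensor computes the d'Alembertians of the support functions of both Busemann functions. Hopf's barrier then applies directly. Beyond textbook Lorentzian geometry, the proof needs only Rademacher's theorem and mollification.
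\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and results}

Cheeger and Gromoll \cite{CG} showed that a complete Riemannian manifold with nonnegative Ricci curvature splits off any line it contains. Yau \cite{Yau} asked for the counterpart in general relativity, and the answer is the following theorem. Throughout, a spacetime is a smooth, connected, time-oriented Lorentzian manifold of dimension $n\ge2$ and signature $(+,-,\ldots,-)$. A complete timelike line is a future-directed, unit-speed timelike geodesic $\gamma:\R\to M$ each of whose segments is a longest causal curve between its endpoints.

\begin{theorem}[Lorentzian splitting theorem]\label{T:main}
Let $(M,g)$ be a spacetime which contains a complete timelike line $\gamma$ and obeys the strong energy condition
\begin{equation}\label{SEC}
\Ric(v,v)\ge0\quad\text{for every timelike vector } v.
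\end{equation}
Suppose $(M,g)$ is {\rm(a)} globally hyperbolic or {\rm(b)} timelike geodesically complete. Then there is a complete Riemannian manifold $(S,h)$ of nonnegative Ricci curvature such that $(M,g)$ is isometric to $(\R\times S,dt^2-h)$.
\end{theorem}

After work of Beem, Ehrlich, Markvorsen and Galloway \cite{BEMG} on sectional curvature, Eschenburg \cite{Esch} proved the theorem assuming both (a) and (b). Galloway \cite{Gal89} then proved it under (a), and Newman \cite{New} under (b). Galloway and Horta \cite{GH} shortened Newman's argument through a regularity theory for Busemann functions. When (a) and (b) both hold, there is also a proof by horospheres \cite{GV,Gal25}, which rests on the maximum principle of Andersson, Galloway and Howard \cite{AGH}.

The simplest earlier proof of the full statement that we know is that of Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS24}; see \cite[\S2]{GMO} for a recent summary. It exploits the ellipticity of the $p$-d'Alembertian for $p<1$ \cite{Octet}. Its ingredients are the theory of \cite{GH}, a weak comparison inequality across the cut locus, the strong maximum principle for weak solutions, a Bochner--Ohta identity, separate local splittings for (a) and (b), and a globalization by flat strips. In the sequel \cite{BGMOS25} the same authors streamline the last two steps under (a), while extending that case to $C^1$ metrics.

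The proof below quotes no result from these papers. It uses no limit curve theorem, cut locus or elliptic theory, and it has no case distinction, because (a) and (b) enter only through a common consequence:
\begin{itemize}
\item[(c)] \emph{No future-inextendible timelike geodesic $\sigma:[0,a)\to M$ with $a<\infty$ lies in the causal past of a point, and the same holds with future and past exchanged.}
\end{itemize}
Under (b) there are no such geodesics at all. Under (a), one lying in $J^-(q)$ would be imprisoned in the compact set $J^+(\sigma(0))\cap J^-(q)$, which strong causality forbids \cite[Lemma 14.13]{ON}. We shall prove Theorem \ref{T:main} assuming only (c) in place of (a) or (b).

\subsection{Overview of strategy}

Let $\LL$ denote Lorentzian length. The time separation $\ell(x,y)\in\{-\infty\}\cup[0,\infty]$ is the supremum of $\LL$ over piecewise smooth future-directed causal curves from $x$ to $y$. We write $\le$ and $\ll$ for the causal and chronological relations; the latter is open. For $r>0$ put
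\[
b^+_r(x):=r-\ell(x,\gamma(r)),\qquad b^-_r(x):=\ell(\gamma(-r),x)-r .
\]
Since $\gamma$ maximizes, the reverse triangle inequality shows that $b^+_r$ decreases and $b^-_r$ increases with $r$, and that their limits, the Busemann functions $b^\pm:M\to[-\infty,\infty]$, satisfy
\begin{equation}\label{order}
b^-_r\le b^-\le b^+\le b^+_r,\qquad b^\pm(\gamma(t))=t .
\end{equation}
Each of these functions $f$ is \emph{steep}, meaning that
\begin{equation}\label{steep}
f(y)\ge f(x)+\LL(c)
\end{equation}
for every future-directed causal curve $c$ from $x$ to $y$. Reversing time exchanges $b^+_r$ with $-b^-_r$ and preserves our hypotheses, so each statement about $b^+_r$ has a dual about $b^-_r$.

Let $T_1M$ be the bundle of future-directed unit timelike vectors. For $X\in T_1M$ let $\sigma_X$ be the inextendible geodesic with $\sigma_X'(0)=X$. We say that $\sigma_X$ \emph{calibrates} $f$ on an interval if $f(\sigma_X(t))-t$ is a real constant there. Following \cite{BGMOS25}, we call $X$ \emph{adapted} if
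\[
b^+(\sigma_X(t))=b^-(\sigma_X(t))=t+\text{const}
\]
on the whole domain of $\sigma_X$, with a real constant. This domain is not required to be $\R$. By \eqref{order}, each $\gamma'(t)$ is adapted.

The proof has four steps. Near an adapted vector, $b^\pm_r$ are calibrated by geodesics of length $r/2$ (Section \ref{S:cal}). These give support functions, with which Hopf's barrier forces $b^+=b^-$ locally (Section \ref{S:max}). The common gradient is then parallel and adapted (Section \ref{S:lin}). Hence parallel transport preserves adapted vectors, which yields a parallel field on all of $M$ (Section \ref{S:glob}). Only at the very end do we show that its flow is complete.

\subsection{Technical challenges}

The first obstacle is that the d'Alembertian $\square:=-g^{ij}\nabla_i\nabla_j$ is not elliptic. Earlier proofs restrict it to a spacelike hypersurface, or replace it by a quasilinear operator which must then be linearized. We instead contract Hessians with
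\begin{equation}\label{A}
A^{ij}(X,Y):=X^iY^j+Y^iX^j-g^{ij},\qquad X,Y\in T_1M\cap T_xM .
\end{equation}
In an orthonormal frame beginning with $X$, the tensor $A(X,X)$ is the identity matrix, so $A(X,Y)$ is positive-definite for $Y$ near $X$. On the other hand,
\begin{equation}\label{key}
A^{ij}(X,Y)\nabla_i\nabla_ju=\square u
\quad\text{if }\Hess u\text{ annihilates $X$ \emph{or} $Y$.}
\end{equation}
The support functions $u$ of $b^+_r$ and $v$ of $b^-_r$ have Hessians which annihilate their respective gradients $X$ and $Y$. Thus $u-v$ satisfies a linear elliptic inequality with no lower-order terms, even though $X\ne Y$. In particular, the Hessian bounds required in \cite{AGH} play no role. The tensor \eqref{A} is a polarization of the symbol $(2-p)X^iX^j-g^{ij}$ used in \cite{BGMOS24}, taken at $p=0$.

The second obstacle is that under (b) maximizers need not exist and $\ell$ need not be continuous. We construct the geodesics we need by following almost maximizing curves to the boundary of a small ball, as in the usual proof of the Hopf--Rinow theorem. This replaces the limit curve arguments of \cite{New,GH}.

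The remaining ideas have known sources. The use of support functions goes back to Calabi \cite{Cal} and to Eschenburg and Heintze \cite{EH}. Controlling directions near the line by excluding corners is due to Eschenburg \cite{Esch}; see also \cite{GH}. Working near any adapted geodesic, complete or not, comes from \cite{BGMOS25}. The passage through $C^{1,1}$ regularity to a mollified Bochner identity follows \cite{BGMOS24}, although the classical identity turns out to suffice. The language of calibration and the Lipschitz criterion in Lemma \ref{L:C11} are from weak KAM theory \cite{Fathi}. Parallel transport is used for globalization in \cite{Esch,GV}, and the final completeness argument is a variant of Galloway's \cite{Gal89}.

\subsection{Outlook}

Our argument relies on convex neighbourhoods and the second variation formula. It therefore does not recover the theorem for $C^1$ metrics in \cite{BGMOS25}. We have not investigated whether \eqref{key} has an analogue in the Finsler setting of \cite{COO}.

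\section{Calibrated geodesics for the Busemann limits}\label{S:cal}

We recall the local causal structure of a spacetime; see \cite[\S4.5]{HE} or \cite[Chapters 5 and 14]{ON}. Every point has a convex normal neighbourhood $C$. Write $\le_C$, $\ll_C$ and $\ell_C$ for the relations and time separation of the spacetime $(C,g)$. Then $x\le_Cy$ if and only if $\exp_x^{-1}y$ is future causal or zero, and $x\ll_Cy$ if and only if it is future timelike. In either case the geodesic from $x$ to $y$ in $C$ is, up to parameterization, the unique longest causal curve in $C$ between them. So $\ell_C(x,y)=|\exp_x^{-1}y|$ is continuous on the relatively closed set $\{x\le_Cy\}$ and smooth on the open set $\{x\ll_Cy\}$. Finally, $x\ll_Cy\le_Cz$ implies $x\ll_Cz$.

\begin{lemma}[No corners]\label{L:corner}
Let $\sigma=\sigma_X$ satisfy $\sigma([t-\delta,t])\subset C$, where $\delta>0$, and put $p=\sigma(t-\delta)$ and $z=\sigma(t)$. If $z\le_Cy\ne z$ and
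\[
\ell_C(p,y)\le\delta+\ell_C(z,y),
\]
then the geodesic from $z$ to $y$ in $C$ continues $\sigma$. In particular $\ell_C(z,y)>0$ and $y=\sigma(t+\ell_C(z,y))$.
\end{lemma}

\begin{proof}
The broken geodesic from $p$ through $z$ to $y$ is a longest causal curve in $C$, so it is unbroken.
\end{proof}

Let $f_*(y):=\liminf_{z\to y}f(z)\le f(y)$ denote the lower semicontinuous envelope of $f$. If $f$ is steep, then openness of $\ll_C$ and continuity of $\ell_C$ give
\begin{equation}\label{env}
f_*(y)\ge f(x)+\ell_C(x,y)\qquad\text{whenever }x\ll_Cy .
\end{equation}
Applying this to a short final piece of a geodesic, and \eqref{steep} to the rest, yields
\begin{equation}\label{env2}
f_*(\sigma_X(t))\ge f(\sigma_X(s))+t-s\qquad\text{for }s<t .
\end{equation}

\begin{lemma}[Exit points]\label{L:exit}
Let $f=b^+_r$. Let $B$ be open with compact closure in $C$, and let $\Lambda$ be the maximum of $\ell_C$ on $\bar B\times\bar B$. If $x\in B$ and $f_*(x)<r-\Lambda$, then there is $y\in\p B$ with
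\[
x\le_Cy\qquad\text{and}\qquad f_*(y)\le f_*(x)+\ell_C(x,y).
\]
\end{lemma}

\begin{proof}
Choose $x_k\to x$ and causal curves $c_k$ from $x_k$ to $\gamma(r)$ with $r-\LL(c_k)\to f_*(x)$. For large $k$ we have $x_k\in B$ and $\LL(c_k)>\Lambda$, so $c_k$ leaves $B$ at a first point $y_k\in\p B$. The part of $c_k$ before $y_k$ has length at most $\ell_C(x_k,y_k)$, whence
\[
f(y_k)\le r-\LL(c_k)+\ell_C(x_k,y_k).
\]
Any subsequential limit $y$ of the $y_k$ has the stated properties.
\end{proof}

\begin{lemma}[Calibration propagates]\label{L:prop}
Let $f=b^+_r$ be finite at $x$, and let $X\in T_1M\cap T_xM$. If
\begin{equation}\label{tight}
f_*(\sigma_X(t))\le f(x)+t
\end{equation}
for some $t>0$, then $\sigma_X$ is defined and calibrates $f$ on $[0,r-f(x))$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_X$ and $T=r-f(x)$. Let $[0,a)$ be the forward domain of $\sigma$, and let $\tau>0$ be the supremum of those $t<a$ which satisfy \eqref{tight}. By \eqref{steep} and \eqref{env2}, $\sigma$ calibrates $f$ on $[0,\tau)$.

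Suppose $\tau<\min\{a,T\}$, and put $z=\sigma(\tau)$. Lower semicontinuity gives $f_*(z)\le f(x)+\tau<r$. Choose $C$ and $B$ around $z$, with $B$ so small that $\Lambda<r-f_*(z)$, and let $y\in\p B$ be the exit point for $z$ from Lemma \ref{L:exit}. For small $\delta>0$ the point $p=\sigma(\tau-\delta)$ satisfies $p\ll_Cy$, so \eqref{env} gives
\[
f(x)+\tau-\delta+\ell_C(p,y)\le f_*(y)\le f(x)+\tau+\ell_C(z,y).
\]
By Lemma \ref{L:corner}, $y=\sigma(t)$ with $t=\tau+\ell_C(z,y)>\tau$. The second inequality is then \eqref{tight} at this $t$, contrary to the choice of $\tau$.

Thus $\sigma$ calibrates $f$ on $[0,\min\{a,T\})$. If $a<T$, then $f$ is finite along $\sigma|_{[0,a)}$, so this geodesic lies in $J^-(\gamma(r))$. That contradicts (c).
\end{proof}

\begin{proposition}[Long calibrated segments near an adapted vector]\label{P:long}
Let $X_0\in T_{x_0}M$ be adapted, and let $\V$ be a neighbourhood of $X_0$ in $T_1M$. There are a neighbourhood $U$ of $x_0$ and $R>0$ with the following property. For each $x\in U$ and $r\ge R$ there exist $X,Y\in\V\cap T_xM$ such that $\sigma_X$ is defined and calibrates $b^+_r$ on $[0,r/2]$, while $\sigma_Y$ is defined and calibrates $b^-_r$ on $[-r/2,0]$.
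\end{proposition}

\begin{proof}
By duality we need only find $X$. Arguing by contradiction, it suffices to take any sequences $x_k\to x_0$ and $r_k\to\infty$ and to produce, along a subsequence, vectors $X_k\to X_0$ at $x_k$ whose geodesics calibrate $f_k:=b^+_{r_k}$ on $[0,r_k/2]$.

Put $\sigma=\sigma_{X_0}$ and $\beta=b^+(x_0)$. Fix $C$ and $B$ around $x_0$ as in Lemma \ref{L:exit}, and $\delta>0$ with $\sigma([-\delta,\delta])\subset C$. Set $p=\sigma(-\delta)$ and $q=\sigma(\delta)$, so that $f_k(p)\ge\beta-\delta$ and $f_k(q)\to\beta+\delta$. For large $k$ we have $p\ll_Cx_k\ll_Cq$, and so
\[
\beta-\delta+\ell_C(p,x_k)\le f_k(x_k)\le f_k(q)-\ell_C(x_k,q).
\]
Hence $f_k(x_k)\to\beta$. For large $k$, Lemma \ref{L:exit} therefore provides $y_k\in\p B$ with $x_k\le_Cy_k$ and
\begin{equation}\label{exitk}
(f_k)_*(y_k)\le f_k(x_k)+\ell_C(x_k,y_k).
\end{equation}
Along a subsequence, $y_k\to y\in\p B$ with $x_0\le_Cy$. Then $p\ll_Cy_k$ for large $k$, so by \eqref{env} the left side of \eqref{exitk} is at least $\beta-\delta+\ell_C(p,y_k)$. In the limit,
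\[
\ell_C(p,y)\le\delta+\ell_C(x_0,y).
\]
Lemma \ref{L:corner} shows that $\exp_{x_0}^{-1}y$ is a positive multiple of $X_0$. Consequently $\exp_{x_k}^{-1}y_k$ is timelike for large $k$, and its normalization $X_k$ tends to $X_0$. Now \eqref{exitk} is the hypothesis \eqref{tight} of Lemma \ref{L:prop}, and $r_k-f_k(x_k)>r_k/2$ for large $k$.
\end{proof}

\section{Local coincidence of the Busemann functions}\label{S:max}

The next lemma is the usual d'Alembert comparison. We take the lengths of explicit curves as support functions, so that conjugate and cut points need no discussion. Our curvature convention is $R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$.

\begin{lemma}[Support functions]\label{L:support}
Let $X\in T_1M\cap T_xM$, and suppose $\sigma_X$ calibrates a steep function $f$ on $[0,s]$, where $s>0$. Then there is a smooth function $u\ge f$ near $x$ such that, at $x$,
\[
u=f,\qquad\nabla u=X,\qquad\Hess u(X,\cdot)=0,\qquad\square u\le\frac{n-1}s .
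\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_X$, and let $w_t$ be the parallel translate of $w\in T_xM$ along $\sigma$. For $y=\exp_xw$ near $x$, the curve
\[
c_y(t):=\exp_{\sigma(t)}\big((1-t/s)\,w_t\big),\qquad0\le t\le s,
\]
is timelike and runs from $y$ to $\sigma(s)$. The function $u(y):=f(x)+s-\LL(c_y)$ is smooth and agrees with $f$ at $x$, and $u\ge f$ by \eqref{steep}. The transverse curves of the variation $\ep\mapsto c_{\exp_x\ep w}$ are geodesics. The first and second variation formulas therefore give $du(w)=g(X,w)$ and
\[
\Hess u(w,w)=\frac{g(w,X)^2-g(w,w)}s
+\int_0^s\Big(1-\frac ts\Big)^2g\big(R(w_t,\sigma')\sigma',w_t\big)\,dt
\]
at $x$. This quadratic form is unchanged when a multiple of $X$ is added to $w$, so $\Hess u(X,\cdot)=0$. Taking its trace and using \eqref{SEC},
\[
\square u(x)=\frac{n-1}s-\int_0^s\Big(1-\frac ts\Big)^2\Ric(\sigma',\sigma')\,dt\le\frac{n-1}s.
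\qedhere
\]
\end{proof}

For the rest of this section and the next, fix an adapted vector $X_0\in T_{x_0}M$. Fix also a convex normal neighbourhood $C$ of $x_0$ lying in a coordinate chart, and $\delta>0$ with $\sigma_{X_0}([-\delta,\delta])\subset C$. Differences of points and their norms refer to the chart. Choose a compact neighbourhood $\V$ of $X_0$ in $T_1M$ and a coordinate ball $U$ centred at $x_0$ so small that:
\begin{itemize}
\item[(i)] $A(X,Y)$ is positive-definite whenever $X,Y\in\V$ have the same base point;
\item[(ii)] $\sigma_X([-\delta,\delta])\subset C$ and $\sigma_X(-\delta)\ll_Cy\ll_C\sigma_X(\delta)$ for all $X\in\V$ and $y\in\bar U$.
\end{itemize}
After shrinking $U$, Proposition \ref{P:long} supplies $R\ge2\delta$ and vectors $X_r(x),Y_r(x)\in\V$ for all $x\in U$ and $r\ge R$. In particular $b^\pm_r$ are finite on $U$.

For $X=X_r(x)$ and $y\in U$, steepness and calibration give
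\[
b^+_r(y)\le b^+_r(x)+\delta-\ell_C(y,\sigma_X(\delta)).
\]
The function $\delta-\ell_C(\cdot,\sigma_X(\delta))$ vanishes at $x$, where its gradient is $X$ by the Gauss lemma. By (ii) and compactness, its second derivatives on $U$ are bounded uniformly in $X\in\V$. Taylor's theorem and duality thus provide a constant $K$ such that
\begin{equation}\label{quad}
\begin{aligned}
b^+_r(y)-b^+_r(x)&\le g(X_r(x),y-x)+K|y-x|^2,\\
b^-_r(y)-b^-_r(x)&\ge g(Y_r(x),y-x)-K|y-x|^2
\end{aligned}
\end{equation}
for all $x,y\in U$ and $r\ge R$, with $g$ evaluated at $x$. Hence the functions $b^\pm_r$ are equi-Lipschitz on $U$. Their limits $b^\pm$ are finite on $U$ by \eqref{order}, and so are Lipschitz there too.

\begin{proposition}[Strong maximum principle]\label{P:max}
We have $b^+=b^-$ on the ball $W$ centred at $x_0$ whose radius is one third that of $U$.
\end{proposition}

\begin{proof}
The continuous function $e:=b^+-b^-\ge0$ vanishes at $x_0$. Suppose $e(z)>0$ for some $z\in W$, and put $\rho=|z-x_0|$. Choose $0<\rho'<\rho$ so that $e>0$ on the sphere of radius $\rho'$ about $z$. On the annulus $D:=\{\rho'\le|y-z|\le2\rho\}\subset U$, consider Hopf's barrier
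\[
\psi(y):=|y-z|^{-\alpha}-(2\rho)^{-\alpha},\qquad\alpha>0 .
\]
With $\xi=y-z$,
\[
\nabla_i\nabla_j\psi=\alpha|\xi|^{-\alpha-2}\Big[(\alpha+2)\frac{\xi_i\xi_j}{|\xi|^2}-\delta_{ij}+\Gamma^k_{ij}\xi_k\Big].
\]
By (i) and compactness, we can fix $\alpha$ large and $\kappa>0$ so that
\[
A^{ij}(X,Y)\nabla_i\nabla_j\psi\ge\kappa
\]
for all $X,Y\in\V$ based at the same point of $D$. Since $\psi$ vanishes on the outer sphere, we can also fix $\ep>0$ with $\ep\psi\le e$ on $\p D$.

By \eqref{order}, the function $b^+_r-b^-_r-\ep\psi$ is nonnegative on $\p D$. At $x_0\in D$ it tends to $-\ep\psi(x_0)<0$ as $r\to\infty$. For large $r$ it therefore attains its minimum over $D$ at an interior point $x$. Let $X=X_r(x)$ and $Y=Y_r(x)$. Lemma \ref{L:support} and its dual, with $s=r/2$, give smooth functions $u\ge b^+_r$ and $v\le b^-_r$ with equality at $x$. At that point $\Hess u$ annihilates $X$ and $\Hess v$ annihilates $Y$. Moreover $u-v-\ep\psi$ has a local minimum at $x$, so its Hessian there is positive-semidefinite. Contracting with $A(X,Y)$ and using \eqref{key}, we find
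\[
\ep\kappa\le A^{ij}(X,Y)\nabla_i\nabla_j(u-v)=\square u-\square v\le\frac{4(n-1)}r .
\]
This is false for large $r$.
\end{proof}

\section{Linearity of the Busemann function}\label{S:lin}

Write $b$ for the common value of $b^\pm$ on $W$.

\begin{lemma}[The gradient is Lipschitz and adapted]\label{L:C11}
The function $b$ is differentiable on $W$, and $N:=\nabla b$ is locally Lipschitz. Each $N(x)$ is adapted, and $N(x_0)=X_0$.
\end{lemma}

\begin{proof}
Fix $x\in W$, and let $X,Y\in\V$ be subsequential limits of $X_r(x)$ and $Y_r(x)$. By \eqref{quad},
\[
g(Y,y-x)-K|y-x|^2\le b(y)-b(x)\le g(X,y-x)+K|y-x|^2
\]
for all $y\in W$. This forces $X=Y$ and shows that $b$ is differentiable at $x$ with gradient $X$. Thus $X_r(x)$ and $Y_r(x)$ both converge to $N(x)\in T_1M$, and the remainder $E(x,y):=b(y)-b(x)-db_x(y-x)$ satisfies $|E(x,y)|\le K|y-x|^2$. Now
\[
(db_y-db_x)(z-y)=E(x,z)-E(x,y)-E(y,z).
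\]
For nearby $x$ and $y$, maximizing over $z$ with $|z-y|=|y-x|$ gives $|db_y-db_x|\le6K|y-x|$. So $N$ is locally Lipschitz.

Let $\sigma=\sigma_{N(x)}$, and let $t\ge0$ lie in its domain. For small $\ep>0$, the points $q_r:=\sigma_{X_r(x)}(t+\ep)$ converge to $\sigma(t+\ep)\gg\sigma(t)$. For large $r$ we therefore have
\[
b(x)+t\le b^-(\sigma(t))\le b^+(\sigma(t))\le b^+_r(q_r)=b^+_r(x)+t+\ep .
\]
Letting $r\to\infty$ and then $\ep\to0$ gives $b^\pm(\sigma(t))=b(x)+t$. The case $t\le0$ is dual, so $N(x)$ is adapted. Finally, differentiating $b$ along $\sigma_{X_0}$ gives $g(N(x_0),X_0)=1$, which for vectors in $T_1M$ means $N(x_0)=X_0$.
\end{proof}

\begin{proposition}[The gradient is parallel]\label{P:parallel}
The function $b$ is smooth on $W$, and $\nabla N=0$.
\end{proposition}

\begin{proof}
By Rademacher's theorem, $N$ is differentiable at almost every $x\in W$. At such a point $b$ has a second-order Taylor expansion and $\Hess b$ is symmetric. Differentiating $g(N,N)=1$ shows that $\Hess b(N,\cdot)=0$ at $x$; equivalently, $\nabla_NN=0$ there.

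We claim that $\square b(x)=0$ as well. Given $\eta>0$, let $\phi(y)$ be the second-order Taylor polynomial of $b$ at $x$, minus $2\eta|y-x|^2$. Then $b(y)-\phi(y)\ge\eta|y-x|^2$ on a small closed ball about $x$. Let $x_r$ minimize $b^+_r-\phi$ on this ball. Since $b^+_r\ge b$,
\[
\eta|x_r-x|^2\le(b^+_r-\phi)(x_r)\le b^+_r(x)-b(x)\to0 .
\]
So $x_r\to x$, and $x_r$ is an interior point for large $r$. Let $X=X_r(x_r)$, and let $u$ be the corresponding support function of $b^+_r$ from Lemma \ref{L:support}. Then $u-\phi$ has a local minimum at $x_r$. Hence $X=\nabla\phi(x_r)$, which tends to $N(x)$, and by \eqref{key}
\[
A^{ij}(X,X)\nabla_i\nabla_j\phi(x_r)\le\square u(x_r)\le\frac{2(n-1)}r .
\]
Letting $r\to\infty$ and then $\eta\to0$, and using \eqref{key} again, we obtain $\square b(x)\le0$. The opposite inequality is dual. Thus $\Div N=0$ almost everywhere.

For a smooth vector field $Z$, commuting derivatives gives Bochner's identity in the form \cite{Yano}
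\[
\Div\big(\nabla_ZZ-(\Div Z)Z\big)=\tr(\nabla Z\circ\nabla Z)-(\Div Z)^2+\Ric(Z,Z).
\]
After we multiply by a test function and integrate the left side by parts, only $Z$ and its first derivatives appear. By mollification and dominated convergence, the identity therefore holds distributionally for locally Lipschitz $Z$. Taking $Z=N$ yields
\[
\tr(\nabla N\circ\nabla N)+\Ric(N,N)=0\qquad\text{a.e.\ in }W .
\]
The endomorphism $\nabla N$ is self-adjoint and annihilates $N$, so it preserves $N^\perp$, where $g$ is definite. It is thus diagonalizable over $\R$, and the trace above is the sum of the squares of its eigenvalues. Now \eqref{SEC} gives $\nabla N=0$ almost everywhere. In coordinates this reads $\p_iN^k=-\Gamma^k_{ij}N^j$. Since $N$ is locally Lipschitz, it follows that $N$ is $C^1$, and then smooth by induction.
\end{proof}

\section{Global splitting}\label{S:glob}

\begin{lemma}[Limits of adapted vectors]\label{L:closed}
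The adapted vectors form a closed subset of $T_1M$.
\end{lemma}

\begin{proof}
Let adapted vectors $X_k$ converge to $X\in T_1M$, and write $b^\pm(\sigma_{X_k}(t))=t+\beta_k$. Fix $t$ in the domain of $\sigma_X$ and a small $\ep>0$. For large $k$ we have $\sigma_{X_k}(t-\ep)\ll\sigma_X(t)\ll\sigma_{X_k}(t+\ep)$, and so
\[
\beta_k-\ep\le b^-(\sigma_X(t))-t\le b^+(\sigma_X(t))-t\le\beta_k+\ep .
\]
Hence the two middle terms are finite and both equal $\lim\beta_k$, which does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Transport $\gamma'(0)$ in parallel along any smooth curve starting at $\gamma(0)$. The set of parameters at which the transported vector is adapted is nonempty, and it is closed by Lemma \ref{L:closed}. It is also open, since by Lemma \ref{L:C11} and Proposition \ref{P:parallel} every adapted vector extends locally to a parallel field of adapted vectors. As $M$ is connected, every point therefore carries an adapted vector. By Propositions \ref{P:max} and \ref{P:parallel}, $b:=b^+=b^-$ is real-valued and smooth on all of $M$, and $N=\nabla b$ is a parallel section of $T_1M$. The maximal integral curves of $N$ are inextendible geodesics, and $\gamma$ is one of them. Wherever the flow $\Phi_t$ of $N$ is defined, it preserves $g$ and $N$ and satisfies $b\circ\Phi_t=b+t$.

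We next show that this flow is complete. Let $x\in M$. Since $b^+(x)<\infty$, there is a future-directed causal curve $c$ from $x$ to some $\gamma(r)$. The forward lifetime of the flow is lower semicontinuous, so it attains its minimum $a\in(0,\infty]$ over $c$ at some point $z$. Suppose $a<\infty$. For $0\le t<a$, the curve $\Phi_t\circ c$ is defined, causal and future-directed, whence
\[
\Phi_t(z)\le\gamma(r+t)\le\gamma(r+a).
\]
The flow line of $z$ then violates (c). So $a=\infty$, and the flow line of $x$ is future complete. Past completeness is dual.

The level set $S:=\{b=0\}$ is a smooth hypersurface with unit normal $N$, so $h:=-g|_S$ is Riemannian. The map $(t,x)\mapsto\Phi_t(x)$ is a diffeomorphism from $\R\times S$ onto $M$, with inverse $y\mapsto(b(y),\Phi_{-b(y)}(y))$. Because each $\Phi_t$ preserves $g$ and $N$, this map pulls $g$ back to $dt^2-h$. For $w\in TS$ and large $\lambda$ the vector $\lambda N+w$ is timelike, so
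\[
\Ric_h(w,w)=\Ric_g(\lambda N+w,\lambda N+w)\ge0 .
\]

Finally, suppose $\omega:[0,a)\to S$ were an inextendible unit-speed $h$-geodesic with $a<\infty$. Then $t\mapsto(2t,\omega(t))$ would be a future-inextendible timelike geodesic on $[0,a)$. Retracing $\omega$ at unit speed shows that
\[
(2t,\omega(t))\le(3t,\omega(0))\le(3a,\omega(0)),
\]
which again contradicts (c). Hence $(S,h)$ is geodesically complete, and so complete by the Hopf--Rinow theorem.
\end{proof}

\end{document}
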